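\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Div}{div}

\title[Sponge phases and exterior transport]{Sponge phases in an isoperimetric problem with exterior optimal transport}
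\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study sets of large volume in $\R^3$ which minimise the sum of the perimeter and the exterior transport cost for $|x-y|^p$, the transported mass having density at most $1/\zeta$. This is a model for lipids, $\zeta$ being the ratio of head volume to tail volume. For $\zeta=1-\tau/p$ and $p\to\infty$, we prove that a phase transition occurs at an explicit value $\tau_*\approx1.035$. For $\tau\le\tau_*$, flat bilayers are asymptotically optimal. For $\tau>\tau_*$, ground states are bilayers which, at the scale $\sqrt p$, follow minimal surfaces of strictly negative average Gauss curvature, and their genus grows at least linearly with the volume. No symmetry, periodicity or topology is imposed.\medskip

\noindent\textbf{Keywords and phrases.} Optimal transport, non-local isoperimetric problem, lipid bilayers, minimal surfaces, phase transition.\medskip

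\noindent\textbf{2020 Mathematics Subject Classification.} 49Q22, 49Q20, 49Q05.
\end{abstract}
\maketitle

\section{Introduction}

The perimeter is minimised by balls, whereas Candau-Tilh, Goldman and Merlet~\cite{CGM} and Burchard, Carazzato and Topaloglu~\cite{BCT} proved that balls maximise the cost of transporting a set into its complement. We are interested in the shapes produced by the competition between these two energies. We show that in three dimensions it can produce \emph{sponges}: thin layers with many handles, which follow curved minimal surfaces.

Given $p>1$, $\zeta>0$ and $E\subset\R^3$ with $0<|E|<\infty$, let
\[
\Ups_{p,\zeta}(E):=\inf\Big\{\int|x-y|^p\,d\gamma:\ \gamma\ge0,\ \gamma_x=\one_E,\ \zeta\gamma_y\le1-\one_E\Big\},
\]
where $\gamma_x,\gamma_y$ are the marginals of $\gamma$. For $\zeta=1$ this is the functional of~\cite{CGM}. Throughout, $\tau\in\R$ is fixed, $p$ is large and
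\[
\zeta=1-\tau/p.
\]
The problem is to describe, as $m\to\infty$, the almost minimisers of
\begin{equation}\label{problem}
\mathcal E_p(m):=\inf_{|E|=m}\mathcal F_p(E),\qquad\mathcal F_p(E):=P(E)+\Ups_{p,\zeta}(E).
\end{equation}
It is convenient to factor out dilations by setting
\[
\ell(E):=\Big(\frac{\Ups_{p,\zeta}(E)}{|E|}\Big)^{1/p},\qquad
\mathcal G_p(E):=p\Big(\frac{\ell(E)P(E)}{|E|}-1\Big),\qquad g_p(\tau):=\inf_E\mathcal G_p(E).
\]
The functional $\mathcal G_p$ is scale invariant, and almost minimisers of~\eqref{problem} form a minimising family for it (see Section~\ref{sec:proofs}). We call $E$ \emph{normalised} if $\ell(E)=1$.

\subsection{Main results}\hfill

The answer is governed by the strictly convex function
\[
\Phi_\tau(k):=\log\int_0^1e^{-\tau t+kq(t)}\,dt,\qquad q(t):=t^2+t-\tfrac23.
\]
Flat bilayers achieve the value $\Phi_\tau(0)$ in the limit. Since $q$ is increasing and changes sign on $[0,1]$, the map $\tau\mapsto\Phi_\tau'(0)$ has negative derivative and exactly one zero $\tau_*$. It is the positive root of
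\[
e^\tau(6+3\tau-2\tau^2)=6+9\tau+4\tau^2,\qquad\tau_*\approx1.035.
\]

\begin{theorem}\label{thm_energy}
If $\tau\le\tau_*$, then $\lim_{p\to\infty}g_p(\tau)=\Phi_\tau(0)$. If $\tau>\tau_*$, then
\[
\min\Phi_\tau\le\liminf_{p\to\infty}g_p(\tau)\le\limsup_{p\to\infty}g_p(\tau)\le\inf_{\mathcal M}\big\langle\Phi_\tau(|K_{\mathcal M}|)\big\rangle<\Phi_\tau(0).
\]
Here $\mathcal M$ ranges over the properly embedded triply periodic minimal surfaces, $K_{\mathcal M}$ is the Gauss curvature and $\langle\cdot\rangle$ is the average over a period. As $\tau\downarrow\tau_*$, both bounds differ from $\Phi_\tau(0)$ by a quantity comparable to $(\tau-\tau_*)^2$.
\end{theorem}

The lower bound comes from a description of all sets of bounded energy. We write $|\Sigma|$ for the area of a surface, $n$ for a local unit normal and $D_r$ for the centred disc of radius $r$ in a plane. The genus of a closed surface is the sum of the genera of its components.

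\begin{theorem}\label{thm_structure}
Let $\tau,g\in\R$ and $\eps>0$. There exist $\rho,C>0$ such that the following holds for all large $p$. If $E$ is normalised and $\mathcal G_p(E)\le g$, there are a smooth embedded surface $S$ and a relatively open set $\Sigma\subset S$ with these properties.
\begin{enumerate}[(i)]
\item \emph{Bilayer.} We have $\big|2|\Sigma|-|E|\big|\le\eps|E|$ and
\[
\big|E\,\triangle\,\{s+zn(s):s\in\Sigma,\ |z|<1\}\big|\le\eps|E|.
\]
\item \emph{Minimality.} For each $s\in\Sigma$, the surface $p^{-1/2}(S-s)$ contains the graph of a $1$-Lipschitz function $w_s$ on $D_\rho\subset T_sS$ with $w_s(0)=0$. There is a solution $v_s$ of the minimal surface equation with
\[
\|v_s\|_{C^3(D_\rho)}\le C,\qquad\|w_s-v_s\|_{H^1(D_\rho)}\le Cp^{-1/4}.
\]
\item \emph{Curvature.} Let $\sK(s)\le0$ be the Gauss curvature of the graph of $v_s$ above $0$, and let $k$ be the average of $|\sK|$ on $\Sigma$. Then $\Phi_\tau(k)\le g+\eps$.
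\item \emph{Topology.} If $E$ is a bounded open set of class $C^1$, then
\[
\genus(\partial E)\ge\frac{k-\eps}{4\pi p}\,|E|.
\]
\end{enumerate}
\end{theorem}

Together, the two theorems give the transition from lamellae to sponges.

\begin{corollary}\label{coro}
For $\tau>\tau_*$ there exist $0<k_-<k_+$, comparable to $\tau-\tau_*$ as $\tau\downarrow\tau_*$, with the following property. Fix $\eps$ small and then $p$ large. Let $|E_m|=m$ and $\mathcal F_p(E_m)\le\mathcal E_p(m)+o(m)$ as $m\to\infty$. For large $m$, the normalised dilate of $E_m$ satisfies (i) and (ii) with $k_-\le k\le k_+$. If $E_m$ is bounded, open and of class $C^1$, then
\[
\genus(\partial E_m)\ge\frac{k_-}{5\pi p}\,m.
\]
For $\tau\le\tau_*$, properties (i) and (ii) hold instead with $k\le\eps$.
\end{corollary}

We do not prove that ground states are periodic, nor do we identify the limit of $g_p(\tau)$ for $\tau>\tau_*$. The gap between the two bounds is the gap in Jensen's inequality, and reflects the fact that a non-flat minimal surface cannot have constant curvature.

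Let us outline the proofs. Around a minimal surface of curvature $-k/p$, the area per volume of a bilayer drops by $\frac23k/p$, while a particle at height $t$ must travel an extra distance $(t^2+t)k/p$. This explains $q$ and gives the upper bound.

For Theorem~\ref{thm_structure}, we start from the decomposition into transport rays of~\cite{PR,LPR}. It produces a defect measure of mass $O(|E|/p)$, and where this measure is small we show that $E$ is a slab. This first estimate loses an amount of energy of the very order that we want to compute, so the rest of the argument has to be sharp. We mollify $E$ together with its plan, which costs nothing, and define $S$ by a balancing condition which cancels the contribution of the mean curvature to the perimeter. The transport cost is then estimated with dual potentials depending on the distance to $S$, in the spirit of~\cite{CG,CGM}.

It remains to show that necks, pores and junctions cannot lower the energy. We remove them with a logarithmic cut-off for the intrinsic distance of $S$. The same cut-off, with the theorems of Gauss--Bonnet and Fenchel, converts curvature into genus.

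\subsection{Motivation}\hfill

Peletier and R\"oger~\cite{PR} introduced~\eqref{problem} with $p=\zeta=1$ as a model for lipids. The set $E$ is filled with tails, $\gamma_y$ is the density of heads, and each pair $(x,y)$ is a bond. Large values of $p$ correspond to bonds with a nearly rigid maximal length. For $\zeta=1$, existence of minimisers was proved in~\cite{BCL,XZ,NTV,CG}, and small minimisers are balls~\cite{CG}. For large mass and $p=\zeta=1$, the energy converges to the elastica functional in the plane~\cite{PR}. In space, Lussardi, Peletier and R\"oger~\cite{LPR} obtained a lower estimate and a recovery sequence for the bending energy $\int(\frac14H^2-\frac16K)$, which penalises saddles. Consistently, $\Phi_0'(0)=\frac16$.

Lipids with small heads, however, are observed to form bicontinuous phases. Scriven~\cite{Scr} proposed to describe such phases by minimal surfaces. Anderson, Gruner and Leibler~\cite{AGL} and Helfrich and Rennschuh~\cite{HR} explained them by postulating a bilayer with a curvature energy, and our competitors are a variant of the parallel surfaces of~\cite{AGL}. Expanding $\Phi_\tau$ to second order near $\tau_*$ gives a Landau energy of the type used in~\cite{HR}; see~\cite{Chen} for the related problem of minimising the variance of $K$. The ratio $\zeta$ is taken from Du, Scott and Xu~\cite{DSX}. Their asymptotic and numerical study, mainly of a Coulomb version of the model, suggests that small heads favour triply periodic minimal surfaces.

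For non-local isoperimetric problems, minimal-surface patterns have been obtained as critical points or local minimisers in periodic settings~\cite{AFM,Cri}; see also the computer-assisted results of~\cite{BW} for the diffuse Ohta--Kawasaki energy. Global minimality is known for lamellar patterns in some isotropic models~\cite{DR,Reg}. We know of no earlier proof that the global minimisers of such a problem in free space follow curved minimal surfaces.

\subsection{Organization of the article}\hfill

Section~\ref{sec:prelim} fixes the setting. The local structure of $E$ is obtained in Section~\ref{sec:slabs}. In Section~\ref{sec:surface} we build $S$ and show that it is almost minimal. Section~\ref{sec:curv} relates its curvature to the energy and to the genus. The main results are proved in Section~\ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}\hfill

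We set $\delta:=1/p$ and $\zeta_0:=\min(1,\zeta)$. Three small parameters $a,\eta,\sigma$ will be chosen in this order, and $p$ is then taken large. Constants $C$ depend only on $\tau$ and $g$. Constants $C_a$ may also depend on $a$, and $C_\eta$ on $a$ and $\eta$. The symbol $o(1)$ refers to $p\to\infty$ and is uniform in $E$.

A set $E$ of finite perimeter can be approximated in volume and perimeter by bounded open polyhedra $E'$ with Lipschitz boundary. If $E$ is bounded and $C^1$, we can take $E'$ homeomorphic to $E$. Given an almost optimal plan for $E$, keep its part in $E'\times(B_L\setminus E')$, with $L$ large. The missing mass is arbitrarily small, and there is room to transport it within the cubes of a grid of cell volume $10|E|$, as in~\cite[Proposition 4.2]{CGM}. We then replace the plan by an optimal one with the same marginals.

Therefore, in Sections~\ref{sec:slabs}--\ref{sec:curv} we assume that $E$ is such a polyhedron, with volume $V$ and outer normal $\nu$. We also fix a compactly supported admissible plan $\gamma$, optimal between its marginals, and assume that
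\begin{equation}\label{standing}
P(E)\le(1+g\delta+\delta^2)V,\qquad\int|x-y|^p\,d\gamma\le(1+\delta)V.
\end{equation}
We call a pair \emph{short} if $|x-y|\le1.1$ and \emph{long} otherwise. By~\eqref{standing},
\begin{equation}\label{long}
\int(|x-y|-1)_+\,d\gamma\le2\delta V,\qquad\gamma(\text{long pairs})=o(1)\,\delta V.
\end{equation}

\subsection{Optimal transport theory}\hfill

We use three known facts.

(T1) For $t\in[0,1]$, the image of $\gamma$ under $(x,y)\mapsto(1-t)x+ty$ has density at most $1/\zeta_0$. This follows from the displacement convexity of $\int\rho^r$ by letting $r\to\infty$, see~\cite[Proposition 9.3.9]{AGS}.

(T2) Let $\gamma^1$ be an optimal plan from $\one_E$ to $\gamma_y$ for the cost $|x-y|$. There is a $1$-Lipschitz function $u$ with $u(y)-u(x)=|x-y|$ on the support of $\gamma^1$. A \emph{ray} is a maximal open segment along which $u$ grows with slope one. Rays are disjoint, their endpoints form a null set, and on each ray $\theta:=\nabla u$ exists and is its direction. The field $\theta$ is $C/r$-Lipschitz on the set of points at distance at least $r$ from both ends of their ray. See~\cite{CFM}.

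(T3) Let $\Gamma$ be the set of points interior to a face of $E$ which lie on a ray and satisfy $\theta\cdot\nu>0$. At almost every $x\in\Gamma$, the approximate tangential differential of $\theta$ is the projection onto $\theta^\perp$ followed by a symmetric endomorphism $B$ of $\theta^\perp$, with eigenvalues $\kappa_1,\kappa_2$. The Jacobian of $(x,t)\mapsto x+t\theta(x)$ is $(\theta\cdot\nu)j(t)$, where
\[
j(t):=(1+\kappa_1t)(1+\kappa_2t),
\]
and both factors are positive along the ray. See~\cite[Section 3.2]{LPR} and~\cite{Kla}.

\section{Local structure of sets of low energy}\label{sec:slabs}

\subsection{The defect measure}\hfill

For $x\in\Gamma$, let $l(x)$ be the length of the largest open segment of its ray which ends at $x$ and lies in $E$. Set $M(x):=\int_{-l}^0j$. These segments partition $E$ up to a null set, since the rays which meet an edge or lie in the plane of a face cover a null set. Thus $V=\int_\Gamma M\,\theta\cdot\nu$. Define
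\[
\sd:=\min\big(1,\ |\theta-\nu|^2+(M-1)^2+|B|^2\big)\ \text{ on }\Gamma,\qquad\sd:=1\ \text{ on }\partial E\setminus\Gamma.
\]
Let $G:=\{\sd\le\eta_0\}$, where $\eta_0$ is a small absolute constant, and let $E_G$ be the union of the segments ending in $G$. The \emph{defect measure} is
\[
\se:=\sd\,\Ha|_{\partial E}+\one_{E\setminus E_G}\,dx.
\]
The next lemma is a version of~\cite[Theorem 2.1]{LPR}.

\begin{lemma}\label{lem_rays}
We have $\se(\R^3)\le C\delta V$. For almost every $x\in G$, $|l-1|\le C\sqrt\sd$, and the ray continues beyond $x$ for a length at least $1-C(\sqrt\sd+\delta)$.
\end{lemma}

\begin{proof}
Let $t(m)$ be the inverse of $t\mapsto\int_0^tj$, and let $y_i:=\kappa_i/((1+\kappa_it)j)$, seen as a function of $m$. Then $(\log t')'=-y_1-y_2$ and $y_i'=-y_i(y_i+y_1+y_2)$. Hence $(\log t')''\ge y_1^2+y_2^2$. If $\kappa_1\neq0$, then
\[
(\log|y_1|)''=4y_1^2+3y_1y_2+2y_2^2\ge0,
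\]
and similarly for $y_2$. So $y_1^2+y_2^2$ is convex, which gives $\log t'(m)+\log t'(-m)\ge|B|^2m^2$. Consequently $t'(m)+t'(-m)\ge2+|B|^2m^2$.

Disintegrate $\gamma^1$ according to the point $x\in\Gamma$ at which the mass first leaves $E$. By the area formula, the piece attached to $x$ sends $j\one_{(-l,0)}\,dt$ to a measure on the part $t>0$ of the ray, with density at most $j/\zeta_0$. So the ray extends to $t(\zeta_0M)$, which gives the assertions about lengths. The cost of the piece is at least
\[
\int_0^M\big(t(\zeta_0m)-t(-\zeta_0m)\big)\,dm\ge\zeta_0\big(M^2+\tfrac1{48}|B|^2M^4\big).
\]
By~\eqref{standing}, $P(E)+\zeta_0^{-1}\int|x-y|\,d\gamma^1-2V\le C\delta V$. Therefore
\[
\Ha(\partial E\setminus\Gamma)+\int_\Gamma\Big[1-\theta\cdot\nu+\theta\cdot\nu\big((M-1)^2+\tfrac1{48}|B|^2M^4\big)\Big]\le C\delta V.
\]
The bracket controls $\sd$ on $\Gamma$, and it controls $M\,\theta\cdot\nu$ on $\Gamma\setminus G$.
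\end{proof}

We remove from $G$ the exceptional null set of this lemma.

\begin{lemma}\label{lem_small}
There exists $r_0>0$ such that for $r\le r_0$, $x_0\in\R^3$ and $\se_0:=\se(B_1(x_0))$:
\begin{enumerate}[(i)]
\item $P(E;B_r(x_0))\le C(r^2+\se_0)$;
\item $\int_{\partial E\cap B_r(x_0)}|\nu-n|^2\le C\se_0$ for some unit vector $n$;
\item either $P(E;B_r(x_0))\le C\se_0$, or both $E$ and its complement have volume at least $r^3$ in $B_{7r}(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $B_r(x_0)$ contains a point of $G$. Take it as the origin, with $\theta(0)=e_3$. By (T2), the rays through the points $x\in G\cap B_{6r}$ have the form $t\mapsto(\xi+tv(\xi),t)$, with $\xi=\xi(x)\in\R^2$, where $v$ is $C$-Lipschitz and $|v|\le Cr$. Extend $v$ to $\R^2$ with the same bounds. For $|t|<6r$, the map $\Psi(\xi,t):=(\xi+tv(\xi),t)$ differs from the identity by a $Cr$-Lipschitz map. Thus $Q:=\Psi(D_{3r}\times(-4r,4r))$ is foliated by segments $I_\xi$, and $B_r(x_0)\subset Q\subset B_{6r}$.

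A segment which meets $G$ is part of a ray, and it meets $G$ only once because $l\ge3/4$ on $G$. Hence $\xi$ is injective on $G\cap Q$, with Jacobian between $1/2$ and $2$. This proves (i).

Let $h(\xi):=|\{t\in(-4r,4r):\Psi(\xi,t)\in E\}|$. In the coordinates $(\xi,t)$, the boundary has slope at most $\kappa:=C(r_0+\sqrt{\eta_0})$ at points of $G$. So $|Dh|$ is bounded on $D_{3r}$ by $\kappa\,d\xi$ plus a measure of mass $C\se_0$. Difference quotients of $h$ are bounded by the maximal function of $|Dh|$. Therefore $h$ is $C\kappa$-Lipschitz outside a set $N$ with $|N|\le C\se_0/\kappa$. We fix $r_0,\eta_0$ so that $h$ oscillates by at most $r$ outside $N$. We add to $N$ all $\xi$ such that $I_\xi$ meets $\partial E\setminus G$; still $|N|\le C\se_0$.

If $P(E;B_r(x_0))\le C_1\se_0$, then (ii) and (iii) hold. Otherwise, for $C_1$ large, (i) gives $|N|\le r^2$, and some $x\in G\cap B_r(x_0)$ has $\xi(x)\notin N$. There $2r\le h\le6r$. Hence $r\le h\le7r$ outside $N$, which proves (iii). Moreover every $I_\xi$ with $\xi\notin N$ meets $\partial E$, necessarily at a point of $G$, and there $|Dv|\le C|B|$. Thus $\int_{D_{3r}}|Dv|^2\le C\se_0$. Poincar\'e's inequality and the bound $|\theta-\nu|^2\le\sd$ on $G$ give (ii).
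\end{proof}

\subsection{Approximation by slabs}\hfill

\begin{proposition}\label{prop_slab}
Let $0<a<1/100$. There exist $R\ge100$ and $\eta_a>0$ such that, for large $p$, one of the following holds at each $x_0$ where $\alpha^2=\alpha(x_0)^2:=\se(B_R(x_0))\le\eta_a$.
\begin{enumerate}[(a)]
\item $|E\cap B_{1/4}(x_0)|\le C_a\alpha^3$.
\item There is an affine function $\sz$ with $|\nabla\sz|=1$ and $|\sz(x_0)|<2$ such that, setting
\begin{gather*}
\Omega:=B_{20}(x_0)\cap\{|\sz|<5/2\},\qquad\Omega':=\Omega\cap\{||\sz|-1|>a\},\\
N:=\Omega\cap(E\,\triangle\,\{|\sz|<1\}),
\end{gather*}
we have
\[
|N|^2+\int_N\big||\sz|-1\big|+P(E;\Omega')\le C_a\alpha^2,\qquad|N\cap\Omega'|\le C_a\alpha^3.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $x_0=0$. On $G$, the quantities $l,j,\theta$ differ from $1,1,\nu$ by at most $C\sqrt\sd$. The area formula, Lemma~\ref{lem_small}(i) and the Cauchy--Schwarz inequality give
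\begin{equation}\label{fill}
\Big|\int_E\phi-\int_{\partial E}\int_0^1\phi(x-t\nu)\,dt\,d\Ha\Big|\le C\alpha\|\phi\|_{C^1}\qquad\text{for }\phi\in C^1_c(B_{30}).
\end{equation}
Arguing by contradiction, it suffices to consider a sequence with $R,p\to\infty$ and $\alpha\to0$, and to prove (a) or (b) along a subsequence with a fixed constant.

\step{Step 1. The limit is a union of slabs.}
Up to extraction, $E\to E_\infty$ in $L^1_{\rm loc}$ and $u-u(0)\to u_\infty$ locally uniformly. By Lemma~\ref{lem_small}(ii), in each ball of radius $r_0$ we have $|D\one_E|+n\cdot D\one_E\to0$ for some $n$. So the perimeter measures converge, and $E_\infty$ has locally constant normal. Its boundary is thus a locally finite union of disjoint, hence parallel, planes.

Each point $x$ of these planes is a limit of points of $G$ at which $\sd\to0$ and $\nu\to\nu_\infty(x)$. By Lemma~\ref{lem_rays}, $\nabla u_\infty=\nu_\infty$ within distance $1$ of each plane. Consecutive planes have opposite normals, so they are at distance at least $2$. By~\eqref{fill} and its translates, $E_\infty$ lies within distance $1$ of its boundary. Therefore $E_\infty$ is a possibly empty union of slabs of width $2$, separated by gaps of width at least $2$.

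On a neighbourhood of any compact set disjoint from $\partial E_\infty$, Lemma~\ref{lem_small}(iii) bounds the perimeter of $E$ by a constant times $\alpha^2$. By the relative isoperimetric inequality, $E\triangle E_\infty$ has volume $O(\alpha^3)$ in this compact set. This gives (a) if $E_\infty$ misses $B_{1/2}$. Otherwise, let $\{|\sz_\infty|<1\}$ be a slab which meets $B_{1/2}$.

\step{Step 2. Each face is flat up to $O(\alpha)$.}
Cover the face $\{\sz_\infty=\pm1\}\cap B_{40}$ by overlapping balls of radius $r_0$. The perimeter in the overlaps is bounded from below. So Lemma~\ref{lem_small}(ii) gives a single vector $n^\pm$ with $\int_{\partial E\cap\mathcal C^\pm}|\nu-n^\pm|^2\le C\alpha^2$, where $\mathcal C^\pm$ is a cylinder around this face with axis $n^\pm$, radius $35$ and height $1$.

Let $h$ be the length of $E$ on the lines of $\mathcal C^\pm$ parallel to $n^\pm$. Its total variation is at most $C\alpha$. By the embedding $BV\subset L^2$ in the plane, $h$ is within $C\alpha$ of a constant in $L^2$. Outside a set of lines of measure $C\alpha^2$, no point with $\nu\cdot n^\pm\le0$ is met, and $E$ is then an initial segment of the line. Hence there is a half-space $H^\pm$ with outer normal $n^\pm$ such that
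\[
\int_{\mathcal C^\pm\cap(E\triangle H^\pm)}\dist(\cdot,\partial H^\pm)\le C\alpha^2,\qquad\text{and so}\qquad|\mathcal C^\pm\cap(E\triangle H^\pm)|\le C\alpha.
\]

\step{Step 3. The faces are at distance $2+O(\alpha)$.}
Use~\eqref{fill} with $\phi$ supported in $\{|\sz_\infty|<1/4\}$. Up to errors $O(\alpha)$, only the two faces contribute. By Step~2 and the divergence theorem, we may replace $\nu$ by $n^\pm$ and $\partial E$ by $\partial H^\pm$ with the same error. Take $\phi$ independent of $\sz_\infty$ near $\{\sz_\infty=0\}$, and write the planes $\partial H^\pm-n^\pm$ as graphs of affine functions $l^\pm$ over this plane. We obtain $|\int\phi\,(l^+-l^-)|\le C\alpha\|\phi\|_{C^1}$. Thus the coefficients of $l^+-l^-$ are $O(\alpha)$. Then (b) holds with $\sz$ the signed distance to $\partial H^+-n^+$.
\end{proof}

\section{The mid-surface is almost minimal}\label{sec:surface}

\subsection{Construction}\hfill

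Let $\eta\le\eta_a$ be small and set $\mathcal B:=\{\alpha^2>\eta\}$. By Lemma~\ref{lem_rays}, $\mathcal B$ is covered by at most $C_\eta\delta V$ unit balls. Let $\varrho$ be a radial mollifier supported in $B_a$ and set $f:=\one_E*\varrho$. Write $\one_{\{|\sz|<1\}}*\varrho=f_0(\sz)$. The function $f_0$ is even, and $f_0'$ is supported within $a$ of $\pm1$. Fix a smooth odd function $\lambda$ with $|\lambda|\le1$, equal to $1$ on $[0.9,1.1]$ and supported in $\{0.8<|t|<1.2\}$.

Let $\varrho_1$ be a radial mollifier which is positive exactly on $B_2$. When the largest eigenvalue of $\varrho_1*(\nabla f\otimes\nabla f)(x)$ is simple, let $e(x)$ be a corresponding unit eigenvector and set
\[
\beta(x):=\int_\R\lambda(t)f(x+te(x))\,dt.
\]
The condition $\beta=0$ does not depend on the sign of $e$. We define
\[
S:=\{x\notin\overline{\mathcal B}:\ |B_1(x)\setminus E|<a^2,\ \beta(x)=0\},\qquad S_1:=\{s\in S:\dist(s,\mathcal B)\ge20\}.
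\]

Suppose that (b) holds at $x_0\notin\mathcal B$. Then $f=f_0(\sz)+O(\alpha)$ in $C^3$ on $B_{19}(x_0)\cap\{|\sz|<2.45\}$, with constants depending on $a$. On $B_{15}(x_0)\cap\{|\sz|<2a\}$ we deduce that $e=\nabla\sz+O(\alpha)$ and $\beta=-2\sz+O(\alpha)$ in $C^2$. Moreover, $|B_1(x)\setminus E|\ge a^2$ at the points of $B_{15}(x_0)$ where $a\le|\sz|\le3.4$. It follows that
\begin{equation}\label{graph}
\parbox{0.82\textwidth}{in $B_{15}(x_0)\cap\{|\sz|\le3.4\}\setminus\overline{\mathcal B}$, the set $S$ coincides with a smooth graph over $\{\sz=0\}$ of $C^2$ norm at most $C_a\alpha(x_0)$.}
\end{equation}
Alternative (a) fails at the points of $S$. So $S$ is a smooth embedded surface, $S_1$ is compact, and the second fundamental form satisfies $|A|\le C_a\alpha$. The area of $S$ in unit balls is bounded, so Fubini's theorem gives
\begin{equation}\label{alpha}
\int_S\alpha^2\le C_a\delta V,\qquad\int_S\alpha^3\le C_a\sqrt\eta\,\delta V,\qquad|S\setminus S_1|\le C_\eta\delta V.
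\end{equation}

We use the normal coordinates $x=s+zn(s)$, whose Jacobian is $J=1+Hz+Kz^2$. No global orientation is needed. By~\eqref{graph}, these coordinates are injective for $|z|<1.6$, and they are injective for $|z|<2.4$ over each single graph. Let $T:=\{s\in S_1,\ |z|<1.05\}$. Since $|z-\sz|\le C_a\alpha$, summing the estimates of Proposition~\ref{prop_slab} gives
\begin{equation}\label{volume}
|E\setminus T|+\int_{S_1}\int_{-2.4}^{2.4}\big||z|-1\big|\,\big|\one_E-\one_{\{|z|<1\}}\big|\,dz\,ds\le C_\eta\delta V.
\end{equation}
In particular $|S_1|\le CV$. Splitting the integral at $||z|-1|=\sqrt\delta$, we get
\begin{equation}\label{bilayer}
\big|E\,\triangle\,\{s\in S_1,|z|<1\}\big|+\big|V-2|S_1|\big|\le C_\eta\sqrt\delta\,V.
\end{equation}
For $s\in S_1$ and $|z|<2.4$, we also have the pointwise bounds
\begin{equation}\label{fpoint}
|f-f_0(z)|\le C_a\alpha(s),\qquad|f-\one_{\{|z|<1\}}|\le C_a\alpha(s)^3\quad\text{if }\big||z|-1\big|\ge3a.
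\end{equation}

Given $\chi:S_1\to[0,1]$, define $\hat\chi$ on $\R^3$ as $\chi(s)$ for $|z|\le1$, as $\chi(s)|\lambda(z)|$ for $1<|z|<1.2$, and as $0$ elsewhere.

\begin{lemma}\label{lem_calib}
There is a constant $c_a$ with $|c_a-2|\le5a$ such that, for every measurable $\chi:S_1\to[0,1]$,
\[
\int\hat\chi|\nabla f|\ge\int_{S_1}\chi\,(2+c_aK)-C_a\sqrt\eta\,\delta V.
\]
In particular $2|S_1|\le V+C_a\delta V$.
\end{lemma}

\begin{proof}
On each normal line,
\[
\int|\lambda||\nabla f|J\,dz\ge\int f\,\partial_z(\lambda J)\,dz=\int f\lambda'+H\int f(\lambda+z\lambda')+K\int f(z^2\lambda)'.
\]
By~\eqref{fpoint}, $\int f\lambda'=2+O(\alpha^3)$ and $\int fz\lambda'=O(\alpha^3)$. The last integral is $c_a+O(\alpha)$, with $c_a:=\int z^2|f_0'|$.

The unit vectors $e(s)$ and $n(s)$ are both within $O(\alpha)$ of $\nabla\sz$, so $(e-n)\cdot\nabla\sz=O(\alpha^2)$. Hence $f(s+zn)-f(s+ze)=O(\alpha^2)$, and the condition $\beta(s)=0$ gives $\int f\lambda=O(\alpha^2)$. The right-hand side is therefore $2+c_aK+O(\alpha^3)$, and we conclude by~\eqref{alpha}. For the last claim, take $\chi=1$ and use $\int|\nabla f|\le P(E)$.
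\end{proof}

\subsection{The bonds are almost normal}\hfill

Let $\gamma'$ be the restriction of $\gamma$ to the short pairs with $x\in T$. For such a pair, we take normal coordinates along $[x,y]$ with respect to the graph through $s_x$. In these coordinates, the second marginal of $\gamma'$ is at most $\zeta^{-1}(1-\one_E)J\,ds\,dz$. By (T1), the intermediate ones are at most $2J\,ds\,dz$.

Set $\Delta:=|z_y|-|z_x|$, and let $\st$ be the length of the projection of $y-x$ onto $T_{s_x}S$. We have $|D^2z|\le C_a\sqrt\eta$ and $D^2z\,\nabla z=0$. By Gronwall's lemma, the length of the component of $y-x$ orthogonal to $\nabla z$ stays between $\st/2$ and $2\st$ along $[x,y]$. This has two consequences. First,
\begin{equation}\label{tilt}
\st^2\le C(|x-y|-\Delta).
\end{equation}
Second, the projection of the segment onto $S$ has speed at most $4\st$. Write $\osc\phi$ for the oscillation of a Lipschitz function $\phi:S\to\R$ along this projection. By the Cauchy--Schwarz inequality and (T1), for $U\subset S_1$,
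\begin{equation}\label{osc}
\int_{\{s_x\in U\}}\osc\phi\,d\gamma'\le C\|\nabla\phi\|_{L^2(S)}\Big(\int_{\{s_x\in U\}}\st^2\,d\gamma'\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem_bonds}
We have $\int(\st^2+|\Delta-1|)\,d\gamma'\le C_\eta\delta V$.
\end{lemma}

\begin{proof}
Let $\psi_0(z):=(2-|z|)_+$, so that $\Delta\ge\psi_0(z_x)-\psi_0(z_y)$. By~\eqref{long}, \eqref{alpha} and~\eqref{volume},
\[
\int\Delta\,d\gamma'\ge\int_{S_1}\int\psi_0\,(2\cdot\one_E-1)J\,dz\,ds-C_\eta\delta V.
\]
Up to errors $C_\eta\delta V$, we have $\iint\psi_0J=4|S_1|$ and $\iint\psi_0\one_EJ=V+|S_1|$. For the second identity, write $\psi_0=1+(1-|z|)$ and use~\eqref{volume}. Lemma~\ref{lem_calib} then gives $\int\Delta\,d\gamma'\ge V-C_\eta\delta V$. Since $\Delta\le|x-y|$, the claim follows from~\eqref{long} and~\eqref{tilt}.
\end{proof}

Let $\mu$ be the sum of $(\alpha^2+\delta)\Ha|_{S_1}$ and of the projections onto $S_1$, through $x\mapsto s_x$, of the following three measures: $(\st^2+|\Delta-1|)\gamma'$, the restriction of $\gamma$ to the long pairs with $x\in T$, and the Lebesgue measure on $\{|z|<3/4\}\setminus E$. Then
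\begin{equation}\label{mu}
\mu(S_1)\le C_\eta\delta V.
\end{equation}

\begin{lemma}\label{lem_H}
Let $U\subset S_1$ be open in $S$ and oriented, and let $\phi$ be Lipschitz and vanish outside $U$. Then
\[
\Big|\int_SH\phi\Big|\le C_a\big(\mu(U)^{1/2}\|\nabla\phi\|_{L^2}+\mu(U)\|\phi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi\ge0$. Fix a probability density $\vartheta\in C_c^\infty(1/4,3/4)$. If $z_x>1/4$, then $|z_y-z_x-1|\le C|\Delta-1|$, because $z_y<0$ forces $\Delta\le0.6$. Thus, $\gamma'$-almost everywhere,
\[
\phi(s_x)\vartheta(z_x)\le\phi(s_y)\vartheta(z_y-1)+C\one_U(s_x)\big(\osc\phi+\|\phi\|_\infty|\Delta-1|\big).
\]
We integrate, using~\eqref{osc} and the bound on the second marginal. Up to the stated error, this shows that $\int_S\phi\int\vartheta(z)(J(z+1)-J(z))\,dz\ge0$. The inner integral is $H+O(|K|)$, which gives the lower bound for $\int H\phi$. Reversing the orientation gives the upper bound.
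\end{proof}

\subsection{Approximation by minimal graphs}\hfill

We write $\mathbb B_L(s)$ for the intrinsic balls of $S$. We say that $s$ is \emph{$r$-graphical} if $S-s$ contains the graph of a $1$-Lipschitz function $w$ on $D_r\subset T_sS$ with $w(0)=0$.

\begin{proposition}\label{prop_reg}
There exists $\eps_a>0$ such that the following holds for small $\eta$. Let $L\ge1000$, $\mathbb B_L(s)\subset S_1$ and $\mu(\mathbb B_L(s))\le\eps_a$. Then $s$ is $r$-graphical for $r=L/200$, and $\int_{D_r}|D^2w|^2\le C_a$. Moreover there is a solution $v$ of the minimal surface equation in $D_{r/2}$, depending continuously on $s$, with $|D^iv|\le C_ar^{1-i}$ for $0\le i\le3$ and
\[
\int_{D_{r/2}}|\nabla(w-v)|^2+r^{-2}|w-v|^2\le C_ar.
\]
\end{proposition}

\begin{proof}~
\step{Step 1. Improving the slope.}
Suppose that a point is $r$-graphical, with $r\ge5$, and that its graph lies in $\mathbb B_L(s)$. Let $\mathcal A$ be a smooth uniformly convex function with bounded Hessian, equal to $\sqrt{1+|\cdot|^2}$ on $D_2$. Let $v$ minimise $\int_{D_r}\mathcal A(\nabla v)$ with $v=w$ on $\partial D_r$.

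We have $\int|D^2w|^2\le C_a\eps_a$. If $b$ is the mean of $\nabla w$, Poincar\'e's inequality gives $\int|\nabla w-b|^2\le C_a\eps_ar^2$, and the energy estimate gives the same bound for $v$. The derivatives of $v$ solve a uniformly elliptic equation in divergence form. Hence $|\nabla v-b|\le C_a\sqrt{\eps_a}$ in $D_{3r/4}$. There $v$ solves the minimal surface equation, and interior regularity gives the bounds on $D^iv$.

Let $\phi\in H^1_0\cap L^\infty(D_r)$. By density, Lemma~\ref{lem_H} applies to $\phi/\sqrt{1+|\nabla w|^2}$ and yields
\begin{equation}\label{weak}
\Big|\int\big(D\mathcal A(\nabla w)-D\mathcal A(\nabla v)\big)\cdot\nabla\phi\Big|\le C_a\big(\sqrt{\eps_a}\,\|\nabla\phi\|_{L^2}+\eps_a\|\phi\|_\infty\big).
\end{equation}
The choice $\phi=w-v$, for which $\|\phi\|_\infty\le2r$, gives the last estimate of the statement.

Next we use a truncation, as is usual for equations with $L^1$ data. Given $\xi\in D_{r/2}$, the values of $w-v$ on $\xi+D_1$ lie in an interval $I$ of length $6$. With $\phi=\int_0^{w-v}\one_I$, inequality~\eqref{weak} gives $\int_{\xi+D_1}|\nabla(w-v)|^2\le C_a\eps_a$. Since $|D^2w|\le C_a\sqrt\eta$, we deduce that $|\nabla w(\xi)-b|\le C_a(\sqrt{\eps_a}+\sqrt\eta)$. As $\nabla w(0)=0$, we obtain $|\nabla w|\le10^{-2}$ on $D_{r/2}$ for small $\eps_a$ and $\eta$.

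\step{Step 2. Induction on the scale.}
We claim that all points of $\mathbb B_{L-100r}(s)$ are $r$-graphical whenever $r=5\cdot2^i<L/100$. For $i=0$ this follows from~\eqref{graph}. Assume that it holds for $r$, and let $s'\in\mathbb B_{L-200r}(s)$. By Step~1, the tangent plane turns by at most $1/5$ along any path of length $10r$ issued from $s'$. The radii of $D_{2r}\subset T_{s'}S$ therefore lift to $S$, and $s'$ is $2r$-graphical. This proves the claim. We conclude by applying Step~1 at $s$ with $r=L/200$.
\end{proof}

\section{Curvature, energy and genus}\label{sec:curv}

\subsection{Removing the defects}\hfill

Let $L:=\sigma^2\sqrt p$. All distances on $S$ are now intrinsic. Let $Z$ be the union of a maximal $1$-separated subset of the boundary of $S_1$ in $S$, and of a maximal $2L$-separated subset of $\{s\in S_1:\mu(\mathbb B_L(s))>\eps_a\}$. By the covering of $\mathcal B$ and by~\eqref{mu}, $\#Z\le C_\eta\delta V$. It is essential that this bound does not depend on $\sigma$.

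Let $d$ be the distance to $Z$, which is infinite on the components that miss $Z$. At every $s\in S_1$ with $d(s)\ge2L$, Proposition~\ref{prop_reg} applies. After rescaling, this gives property (ii) of Theorem~\ref{thm_structure} with $\rho=\sigma^2/400$, and it defines $\sK(s)$. On $S_1$ we set
\[
\chi:=F(d),\qquad F(t):=\min\Big(1,\frac{(\log(t/3L))_+}{|\log\sigma|}\Big),\qquad\bar k:=-\frac2{\delta V}\int_{S_1}\chi K.
\]
Since $\chi$ vanishes near the boundary of $S_1$, we extend it by $0$ to $S$.

The next lemma rests on the classical computation of Fiala and Hartman for parallel curves~\cite{Har}. We denote by $(\Delta_Sd)^-\ge0$ the negative part of the distributional Laplacian of $d$.

\begin{lemma}\label{lem_cut}
We have
\[
|S_1\cap\{\chi<1\}|\le C_\eta\sigma^2V,\qquad\int_S|\nabla\chi|^2\le\frac{C_\eta\delta V}{|\log\sigma|},\qquad\int_{S_1\cap\{2<d<\infty\}}\frac{(\Delta_Sd)^-}d\le C_\eta\delta V.
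\]
\end{lemma}

\begin{proof}
A path which leaves $S_1$ passes within distance $1$ of $Z$. So each point of $S_1\cap\{d<\infty\}$ is joined to $Z$ by a minimising geodesic of $S$. For each geodesic issued from $Z$, let $t_c$ be the last time $t$ at which it lies in $S_1\cap\{d=t\}$. Polar coordinates are injective for $0<t<t_c$, and they cover $S_1\cap\{d<\infty\}$ up to a null set.

Write their Jacobian as $ty(t)$. Then $y(0)=1$, and the Jacobi equation reads $(t^2y')'=-t^2Ky$. Hence $\int_0^{t_c}|y'|\le\int_0^{t_c}|K|\,ty\,dt$. Summing over $Z$ and integrating over the directions, we get
\[
N_*:=\sum_Z\int_{\mathbb S^1}\Big(\max y+\int_0^{t_c}|y'|\Big)\le2\pi\#Z+2\int_S|K|\le C_\eta\delta V.
\]
Thus $|S_1\cap\{d<r\}|\le N_*r^2$ and $\int|\nabla\chi|^2\le N_*\int F'(t)^2t\,dt$, which are the first two claims. Finally, if $0\le\phi\le1/d$ is a test function in $S_1\cap\{2<d<\infty\}$, then
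\[
\int\nabla d\cdot\nabla\phi=\sum_Z\int_{\mathbb S^1}\Big(t_c\,(\phi y)(t_c)-\int_0^{t_c}\phi\,(y+ty')\,dt\Big)\le N_*.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_K}
We have $\bar k=\frac2V\int_S\chi|\sK|+o(1)$.
\end{lemma}

\begin{proof}
We work on $\tilde S:=\sqrt\delta\,S$, whose curvature is $\tilde K=K/\delta$. Here constants may depend on $a,\eta,\sigma$. The area of $\tilde S$ and $\int|\tilde K|$ are $O(\delta V)$, and $\chi$ has a bounded Lipschitz constant.

Let $\upsilon\in C_c^\infty(B_1)$ be radial and non-negative, with integral one on planes through $0$. For $t<\rho/10$, set $\upsilon_t(s,s'):=t^{-2}\upsilon((s-s')/t)$ if the intrinsic distance between $s$ and $s'$ is less than $3t$, and $\upsilon_t:=0$ otherwise. This kernel is symmetric, and $\upsilon_t(s,\cdot)$ is supported in the graph of $w_s$. On this graph,
\[
\tilde K\,d\Ha=\Div\big(\operatorname{cof}(D^2w_s)X(\nabla w_s)\big)\,d\xi,
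\]
where $X$ is a smooth field with $\Div X=(1+|\cdot|^2)^{-3/2}$. This expression is continuous, in the sense of distributions, for the weak $H^2$ convergence of $1$-Lipschitz functions. The $w_s$ are bounded in $H^2$, the $v_s$ are bounded in $C^3$, and $w_s-v_s\to0$. By compactness, uniformly for $s$ within distance $3t$ of the support of $\chi$,
\[
\int\upsilon_t(s,\cdot)=1+O(t)+o(1),\qquad\int\upsilon_t(s,\cdot)\tilde K=\sK(s)+O(t)+o(1).
\]
Multiply the second identity by $\chi(s)$, integrate, and use Fubini's theorem with the first identity. We obtain $|\int_{\tilde S}\chi(\tilde K-\sK)|\le(O(t)+o(1))\delta V$, and $t$ is arbitrary.
\end{proof}

\subsection{The sharp energy estimate}\hfill

We write $\Err$ for any quantity bounded in absolute value by
\[
\big(C_a\sqrt\eta+C_\eta|\log\sigma|^{-1/2}+o(1)\big)\,\delta V.
\]
Given a probability density $\omega\in C_c^\infty(0,1)$, let
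\[
L_\omega(k):=\int_0^1\omega(t)\big(-\tau t+kq(t)-\log\omega(t)\big)\,dt.
\]
By the Gibbs variational principle, $\sup_\omega L_\omega=\Phi_\tau$.

\begin{proposition}\label{prop_energy}
If $\omega$ is supported in $(3a,1-3a)$, then, with constants depending also on $\omega$,
\[
P(E)-V\ge\big(L_\omega(\bar k)-3a|\bar k|\big)\,\delta V+\Err.
\]
\end{proposition}

\begin{proof}~
\step{Step 1. Mollification of the plan.}
Let $\tilde\gamma$ be the average of the translates of $\gamma$ by $(h,h)$, with weight $\varrho(h)\,dh$. Then $\tilde\gamma_x=f$ and $\zeta\tilde\gamma_y\le1-f$. The distribution of $y-x$ is unchanged and (T1) still holds. The function $\tilde P:=|D\one_E|*\varrho$ has integral $P(E)$, and $\tilde P\ge|\nabla f|$.

Let $\tilde\gamma'$ be the restriction of $\tilde\gamma$ to the short pairs with $x\in T$. Translating a pair of $\gamma'$ by $|h|\le a$ changes $\st$ by at most $C_a\alpha$, and $\gamma-\gamma'$ has mass at most $C_\eta\delta V$. So $\int\st^2\,d\tilde\gamma'\le C_\eta\delta V$. By~\eqref{osc} for $\tilde\gamma'$ and Lemma~\ref{lem_cut},
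\begin{equation}\label{oscchi}
\int\osc\chi\,d\tilde\gamma'=\Err.
\end{equation}
By~\eqref{bilayer} and Lemma~\ref{lem_cut}, for large $p$ we also have
\begin{equation}\label{smallpart}
\int(1-\hat\chi)f+\Big|V-2\int_S\chi\Big|\le C_\eta\sigma^2V.
\end{equation}

\step{Step 2. The defects do not lower the energy.}
Let $\phi\ge0$ be continuous on $\R^3$. For small $h$, almost every segment $t\mapsto(1-t)x+ty$ spends a time at least $h/|x-y|$ in $\{0<\dist(\cdot,E)<h\}$. We integrate $\phi$ over this layer, use (T1), divide by $h$ and let $h\to0$. Fatou's lemma gives
\[
\zeta_0\int\frac{\min_{[x,y]}\phi}{|x-y|}\,d\gamma\le\int_{\partial E}\phi\,d\Ha.
\]
Average this over translations, take $\phi=1-\hat\chi$, and use $1/r\ge1-(r-1)_+\ge1-2\delta r^{p/2}$. We find
\[
\frac1{\zeta_0}\int(1-\hat\chi)\tilde P\ge\int(1-\hat\chi)f-\int\big(\max_{[x,y]}\hat\chi-\hat\chi(x)\big)\,d\tilde\gamma-2\delta\int(1-\hat\chi(x))|x-y|^{p/2}\,d\tilde\gamma.
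\]
The last term is $\Err$ by the Cauchy--Schwarz inequality, \eqref{standing} and~\eqref{smallpart}.

In the middle term, long pairs contribute $\Err$ by~\eqref{long}. For a short pair with $x\in T$, the segment stays at distance more than $1.2$ from the other sheets, by~\eqref{graph}. The integrand is then at most $\osc\chi$, and~\eqref{oscchi} applies. A short pair with $x\notin T$ contributes only if $x=s+zn(s)$ with $s\in S_1$ and $1.05\le|z|\le2.3$, and there $f\le C_a\alpha^3$. Multiplying by $\zeta_0$ and using~\eqref{smallpart} again, we obtain
\begin{equation}\label{outer}
\int(1-\hat\chi)(\tilde P-f)\ge\Err.
\end{equation}

\step{Step 3. Dual potentials.}
Let $\vhi(t):=\int_t^\infty\omega$ and $\psi(t):=\vhi(t-1)$. We claim that, uniformly in $t,r\ge0$,
\begin{equation}\label{young}
\vhi(t)-\psi(t+r)\le\delta\big(r^p+\omega(t)\log\omega(t)-\omega(t)+o(1)\big).
\end{equation}
Write $r=1+\delta b$. If $|b|\le p^{1/4}$, the left-hand side is $\delta(\omega(t)\log r^p+o(1))$, and we apply Young's inequality $\omega\log X\le X+\omega\log\omega-\omega$. If $b<-p^{1/4}$, we use the monotonicity of the left-hand side in $r$ and the case $b=-p^{1/4}$, where $r^p=o(1)$. If $b>p^{1/4}$, the left-hand side is at most $\delta b\max\omega$, while $r^p\ge b^2/4$. This proves the claim.

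Since $|z_y|\le|z_x|+|x-y|$, inequality~\eqref{young} bounds $\vhi(|z_x|)-\psi(|z_y|)$. We integrate it against $\chi(s_x)\,d\tilde\gamma'$. By~\eqref{oscchi}, we may replace $\chi(s_x)$ by $\chi(s_y)$ in the term containing $\psi$. We have $f=1+O(\alpha^3)$ on the support of $\vhi(|z|)$. With~\eqref{standing} and~\eqref{smallpart}, this gives
\[
\int_S\chi\int\big(\zeta\vhi(|z|)-\psi(|z|)(1-f)\big)J\,dz\le\delta V\int_0^1\omega\log\omega+\Err.
\]
By~\eqref{fpoint}, $\int_S\chi\int\psi(|z|)fJ\,dz=\int\hat\chi f+\Err$. Moreover,
\begin{align*}
\int(\psi-\zeta\vhi)(|z|)\,J\,dz&=2\int_0^1\omega(t)\Big(1+t-\zeta t+\frac K3\big((1+t)^3-\zeta t^3\big)\Big)\,dt\\
&=2+2\tau\delta\int_0^1t\omega+2K\Big(1+\int_0^1q\omega\Big)+O(\delta|K|).
\end{align*}
Using~\eqref{smallpart} and the definition of $\bar k$, we arrive at
\[
\int\hat\chi f\le\int_S\chi\,(2+2K)-L_\omega(\bar k)\,\delta V+\Err.
\]
We subtract this from the inequality of Lemma~\ref{lem_calib} and add~\eqref{outer}.
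\end{proof}

\subsection{From curvature to genus}\hfill

\begin{proposition}\label{prop_genus}
We have $4\pi\genus(\partial E)\ge\bar k\,\delta V+\Err$.
\end{proposition}

\begin{proof}~
\step{Step 1. Handles of $S$ give handles of $E$.}
Let $W\subset S_1$ be a compact smooth surface with $c$ components and $b$ boundary curves. Its intersection form modulo $2$ has rank $\mathfrak r=2c-b-\mathrm{Eul}(W)$, where $\mathrm{Eul}$ is the Euler characteristic. We claim that $\genus(\partial E)\ge\mathfrak r$.

Choose closed curves $c_1,\dots,c_{\mathfrak r}$ in $W$ with invertible intersection matrix. Let $\hat c_j$ be the boundary of the band $\{s\in c_j,\ |z|\le3/2\}$. Modulo $2$, the linking number of $c_i$ and $\hat c_j$ is the intersection number of $c_i$ and $c_j$.

We now move $c_i$ into $E$ and $\hat c_j$ into $\R^3\setminus\overline E$, by less than $1/20$. Cover each curve by a cyclic chain of an even number of balls of radius $1/100$. By Proposition~\ref{prop_slab}(b), the segment between random points of two consecutive balls lies in the required open set with probability at least $1-C_a\eta$. In every other ball, choose a point joined in this way to two thirds of each neighbouring ball. These points can then be connected through the remaining balls.

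The linking numbers are unchanged, so the new curves $c_i$ are independent in $H_1(E;\mathbb Z/2)$. By Alexander duality, this space has dimension $\genus(\partial E)$. The claim follows.

\step{Step 2. Gauss--Bonnet and Fenchel.}
Let $k_g$ be the geodesic curvature of $\partial W$, with the sign for which $\int_WK-\int_{\partial W}k_g=2\pi\,\mathrm{Eul}(W)$. By Fenchel's theorem, $2\pi b\le\int_{\partial W}(|k_g|+|A|)$. Therefore
\begin{equation}\label{GB}
2\pi\genus(\partial E)\ge-\int_WK-\int_{\partial W}\big(2k_g^-+|A|\big).
\end{equation}

\step{Step 3. Averaging over level sets.}
The function $d$ is locally semiconcave in $S_1\cap\{2<d<\infty\}$. Its Hessian is a measure whose singular part is non-positive and whose absolutely continuous part annihilates $\nabla d$. So the negative part of the Hessian has trace $(\Delta_Sd)^-$.

Mollifying in charts gives smooth functions $d_j$ which converge to $d$ locally uniformly and in $H^1_{\rm loc}$, and whose Hessians converge locally strictly. By Reshetnyak's theorem, the traces of their negative parts converge weakly to $(\Delta_Sd)^-$. Set $d_j:=\infty$ where $d=\infty$.

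For a regular value $t\in[3L,3L/\sigma]$, apply~\eqref{GB} to $W=\{d_j\ge t\}$. On $\partial W$, the quantity $k_g|\nabla d_j|$ is the Hessian of $d_j$ in the tangent direction. We integrate against $F'(t)\,dt$, use the coarea formula, and let $j\to\infty$. This yields
\[
2\pi\genus(\partial E)\ge-\int_S\chi K-\int_S|A||\nabla\chi|-\frac2{|\log\sigma|}\int_{S_1\cap\{2<d<\infty\}}\frac{(\Delta_Sd)^-}d.
\]
The last two terms are $\Err$ by~\eqref{alpha} and Lemma~\ref{lem_cut}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
By Section~\ref{sec:prelim}, it suffices to treat polyhedra satisfying~\eqref{standing}. Choose densities $\omega_\pm$ with $\pm\int q\omega_\pm>0$. For small $a$, the two inequalities $L_{\omega_\pm}(k)\le g+1+3a|k|$ imply $|k|\le k_0$, where $k_0$ depends only on $\tau$ and $g$. By compactness, we can add finitely many densities so that $\max_\omega L_\omega\ge\Phi_\tau-\eps/4$ on $[-k_0,k_0]$.

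We may assume that $\eps<1$. Fix $a$ so small that all these densities are supported in $(3a,1-3a)$ and $3ak_0\le\eps/4$. Then take $\eta$ small, $\sigma$ small and $p$ large, in this order. Proposition~\ref{prop_energy}, \eqref{standing} and Proposition~\ref{prop_genus} give
\begin{equation}\label{final}
|\bar k|\le k_0,\qquad\Phi_\tau(\bar k)\le g+\tfrac34\eps,\qquad4\pi\genus(\partial E)\ge(\bar k-\tfrac12\eps)\,\delta V.
\end{equation}
The finite level sets of $d$ are negligible. Hence there is $t\in[3L,3L/\sigma]$ such that $\Sigma:=S_1\cap\{d>t\}$ satisfies $\int_\Sigma|\sK|=\int_S\chi|\sK|$. Property (i) follows from~\eqref{bilayer} and Lemma~\ref{lem_cut}, and (ii) from Proposition~\ref{prop_reg}. By Lemma~\ref{lem_K}, $|k-\bar k|\le C_\eta\sigma^2+o(1)$. So (iii) and (iv) follow from~\eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_energy}]~
\step{Step 1. Lower bound.}
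Theorem~\ref{thm_structure}(iii) gives $\liminf g_p(\tau)\ge\min_{k\ge0}\Phi_\tau(k)$. If $\tau\le\tau_*$, then $\Phi_\tau'(0)\ge0$ and this minimum is $\Phi_\tau(0)$.

\step{Step 2. Upper bound.}
Let $\mathcal M$ be as in the statement, or a periodic family of parallel planes. Set $\kappa:=|K_{\mathcal M}|$ and $h:=-\frac23\kappa-\Phi_\tau(\kappa)$, and regard them as functions on $\sqrt p\,\mathcal M$. For large $p$, the normal coordinates around this surface are injective for $|z|<3$, and $J=1-\delta\kappa z^2$.

Consider the periodic set $\{|z|<1+\delta h\}$. On each normal half-line, send $z$ to the point $Y(z)$ defined by $\int_{1+\delta h}^{Y(z)}J=\zeta\int_0^zJ$. This plan is admissible, and
\[
Y(z)-z=1+\delta\big(h-\tau z+\kappa(z^2+z)\big)+O(\delta^2).
\]
Per unit area and on each side, the volume is $1+\delta(h-\kappa/3)+O(\delta^2)$ and the perimeter is $1-\delta\kappa+O(\delta^2)$. The transport cost is
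\[
\int_0^1e^{h-\tau z+\kappa(z^2+z)}\,dz+O(\delta)=1+O(\delta).
\]
Intersect the set with a cube, restrict the plan accordingly, and let the cube tend to $\R^3$. In the limit $\ell\le1+O(\delta^2)$, and the ratio of perimeter to volume is $1+\delta\langle\Phi_\tau(\kappa)\rangle+O(\delta^2)$. Hence $g_p(\tau)\le\langle\Phi_\tau(\kappa)\rangle+O(\delta)$. Planes give the value $\Phi_\tau(0)$.

\step{Step 3. The case $\tau>\tau_*$.}
Now $\Phi_\tau'(0)<0$. Let $\kappa$ be associated with the Schwarz P surface. Its dilates give the values $\langle\Phi_\tau(t\kappa)\rangle$ for all $t>0$, and these are less than $\Phi_\tau(0)$ for small $t$. As $\tau\downarrow\tau_*$, the slope $-\Phi_\tau'(0)$ is comparable to $\tau-\tau_*$, while $\Phi_{\tau_*}''(0)>0$. A Taylor expansion, with $t$ a small multiple of $\tau-\tau_*$, proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
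For every set,
\[
\frac{\mathcal F_p(E)}{|E|}=\frac{1+\delta\mathcal G_p(E)}{\ell(E)}+\ell(E)^p.
\]
By the approximation of Section~\ref{sec:prelim}, the infimum of this ratio is approached by bounded sets with compactly supported plans. Taking many distant copies of such a set and dilating slightly, we see that $\mathcal E_p(m)/m$ converges to this infimum. Dilations change $\ell$ but not $\mathcal G_p$, and $1+\delta g_p>0$ for large $p$. Consequently, as $m\to\infty$,
\[
\mathcal G_p(E_m)\to g_p(\tau),\qquad\ell(E_m)^{p+1}\to\delta(1+\delta g_p(\tau))<1.
\]
In particular the normalised dilate of $E_m$ has volume at least $m$.

If $\tau>\tau_*$, let $\bar g<\Phi_\tau(0)$ be the upper bound of Theorem~\ref{thm_energy}, and set
\[
[k_-,k_+]:=\big\{\Phi_\tau\le\tfrac12(\bar g+\Phi_\tau(0))\big\}\subset(0,\infty).
\]
The expansion in Step~3 above shows that $k_\pm$ are comparable to $\tau-\tau_*$ near $\tau_*$. We conclude by applying Theorem~\ref{thm_structure} with $g=\bar g+\eps$.

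If $\tau\le\tau_*$, then $\Phi_\tau$ is strictly increasing on $[0,\infty)$. Choose $\eps'\in(0,\eps]$ with $\Phi_\tau(0)+2\eps'\le\Phi_\tau(\eps)$. Theorem~\ref{thm_structure}, applied with $\eps'$ and $g=\Phi_\tau(0)+\eps'$, gives $k\le\eps$.
\end{proof}

\end{document}
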